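\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmK}{Theorem K}
\newtheorem*{thmH}{Theorem H}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\Dp{\Delta^+}
\newcommand\Cas{\mathit{Cas}}
\newcommand\w{\wedge}
\newcommand\ep{\epsilon}

\begin{document}
\title{Exterior powers of $sl_n$, ad-nilpotent ideals and the maximal eigenvalues of the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kostant computed the maximal eigenvalue of the Casimir operator on the $k$-th exterior power of a simple Lie algebra when the algebra has an abelian subalgebra of dimension $k$. For $sl_n$ we give a closed formula valid for all $n$ and $k$, and we decompose the corresponding eigenspace. One consequence is a sharp quantitative form of Schur's theorem on commuting matrices. For the orthogonal and symplectic algebras we find the leading term of the eigenvalue, uniformly in $k$.
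\end{abstract}
\tableofcontents

\section{Introduction}
Let $\g$ be a complex simple Lie algebra with set of positive roots $\Dp$, and let $\Cas$ be its Casimir operator with respect to the Killing form. Denote by $m_k$ the maximal eigenvalue of $\Cas$ on $\w^k\g$ and by $M_k$ the corresponding eigenspace. The study of these objects began with the following theorem of Kostant \cite{K65}.

\begin{thmK}
One has $m_k\le k$, with equality if and only if $\g$ has an abelian subalgebra of dimension $k$. In that case $M_k$ is spanned by the top exterior powers of these subalgebras.
\end{thmK}

This result led to the theory of abelian ideals of a Borel subalgebra and to its link with the powers of the Euler product \cite{K04}. It has been extended to graded Lie algebras in \cite{Pa,MP,Pa2}. Landsberg and Manivel \cite{LM} discuss the problem of describing the top Casimir eigenspace in the exterior powers of a fundamental representation.

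Much less is known once $k$ exceeds the maximal dimension of an abelian subalgebra. Han \cite{Han} obtained the following qualitative information.

\begin{thmH}
The maximal eigenvalue of $\Cas$ on $\w\g$ is $\frac13\dim\g$. For $0\le k\le|\Dp|$ the sequence $m_k$ is increasing, $M_k$ is multiplicity free, and its highest weight vectors are the top exterior powers of certain ad-nilpotent ideals of a Borel subalgebra.
\end{thmH}

The value $\frac13\dim\g$ is taken for $|\Dp|\le k\le\dim\g-|\Dp|$, and $m_k=m_{\dim\g-k}$ by duality. So only $k\le|\Dp|$ needs to be considered. For $\g=sl_n$, Schur \cite{Sch} showed that the maximal dimension of an abelian subalgebra is $\lfloor n^2/4\rfloor$. The two theorems therefore leave $m_k$ and $M_k$ undetermined for
$$\lfloor n^2/4\rfloor<k<\tbinom n2,$$
which is about half of the relevant range. In this paper we determine both.

Write $e_j$ for the $j$-th elementary symmetric polynomial. A \emph{standard pair} $(a,\delta)$ consists of a partition $a=(a_1\ge\dots\ge a_r\ge1)$ of $n$, with $r\ge2$, and an integer $\delta$, such that
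\begin{equation}\label{standard}
a_1-a_{r-1}\le1,\qquad 0\le\delta\le a_{r-1}-a_r.
\end{equation}
Each $k$ with $1\le k\le\binom n2$ can be written as $k=e_2(a)-\delta$ for exactly one standard pair (Lemma \ref{pairs}), which we call the standard pair of $(n,k)$.

\begin{theorem}\label{main}
Let $\g=sl_n$ and $1\le k\le\binom n2$, and let $(a,\delta)$ be the standard pair of $(n,k)$. Then
\begin{equation}\label{formula}
m_k=\frac1{3n}\Big(n^3-\sum_{i=1}^ra_i^3\Big)-\frac{\delta\,(a_{r-1}+a_r)}n .
\end{equation}
\end{theorem}

For $r=2$ the right-hand side is $k$, in agreement with Theorem K. For $sl_6$ and $k=9,\dots,15$ one finds
$$m_k=9,\ \tfrac{19}2,\ 10,\ \tfrac{32}3,\ 11,\ \tfrac{34}3,\ \tfrac{35}3 .$$
A highest weight vector of $M_k$ is obtained from the nilradical of the parabolic subalgebra with block sizes $a_1,\dots,a_r$ by deleting $\delta$ root spaces between the last two blocks. In general there are many others, and Theorem \ref{space} lists them all.

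Formula \eqref{formula} has a scaling limit, which is common to all classical algebras. Define $F:[0,\frac12]\to[0,\frac13]$ by $F(\frac12)=\frac13$ and
\begin{equation}\label{F}
F\Big(\frac{1-(r-1)\gamma^2-\beta^2}2\Big)=\frac{1-(r-1)\gamma^3-\beta^3}3,
\end{equation}
where $r\ge2$ is an integer, $0\le\beta\le\frac1r$ and $\gamma=\frac{1-\beta}{r-1}$.

\begin{theorem}\label{limit}
There is an absolute constant $K$ such that, if $\g$ is one of the simple Lie algebras $sl_N$, $so_N$, $sp_N$ and $0\le k\le|\Dp|$, then
$$\Big|\,m_k-\dim\g\cdot F\Big(\frac k{\dim\g}\Big)\Big|\le KN.$$
\end{theorem}

We do not obtain exact values outside type $A$, and we do not treat the exceptional algebras.

The proofs rest on a translation into extremal combinatorics. An ad-nilpotent ideal of $sl_n$ is an acyclic directed graph on $n$ vertices, and maximizing the Casimir eigenvalue amounts to minimizing the number of directed paths of length two. For an ideal, these paths are the triangles of the underlying graph. This brings us close to the Erd\H os--Rademacher problem on the least number of triangles in a graph with $n$ vertices and $k$ edges.

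The minimum we find is the one that Lov\'asz and Simonovits \cite{LS} conjectured for all graphs of large order. Razborov \cite{Raz} proved their conjecture asymptotically, and $\xi-F(\xi)$ is his triangle density function up to normalization. Liu, Pikhurko and Staden \cite{LPS} proved it exactly for $k\le(1-\varepsilon)\binom n2$ and $n\ge n_0(\varepsilon)$. Standard pairs are the parameters of their extremal graphs, and in that range Theorem \ref{main} could also be deduced from their work through Lemma \ref{paths}. We use none of these results. The orientation allows a direct exchange argument, which works for every $n$ and $k$ and also gives the cases of equality.

The paper is organized as follows. Section 2 sets up the translation. Theorem \ref{main} is proved in Section 3 and $M_k$ is decomposed in Section 4. Section 5 contains applications to commutators of matrices and to a supersymmetric matrix model. Theorem \ref{limit} is proved in Section 6. The proof of one technical statement from Section 4 is deferred to Section 7.

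\section{Basic definitions and examples}

\subsection{The Casimir operator and ideals}
Let $\g$ be simple, with Cartan subalgebra $\h$ and Weyl vector $\rho$. Let $(\ ,\ )$ be the form on $\h^*$ induced by the Killing form, and set
$$c(\mu)=|\mu+\rho|^2-|\rho|^2.$$
Then $\Cas$ acts by $c(\lambda)$ on the irreducible module $V(\lambda)$. For $\Phi\subset\Dp$ write $\langle\Phi\rangle=\sum_{\alpha\in\Phi}\alpha$ and $c(\Phi)=c(\langle\Phi\rangle)$. We call $\Phi$ an \emph{ideal} if it is upward closed in the root order. The following lemma is contained in \cite{K65,Han}; we include its short proof.

\begin{lemma}\label{reduction}
Let $k\le|\Dp|$. Then $m_k$ is the maximum of $c(\Phi)$ over the $k$-element subsets $\Phi$ of $\Dp$. Every maximizing subset is an ideal, and
$$M_k=\bigoplus_{|\Phi|=k,\ c(\Phi)=m_k}V(\langle\Phi\rangle),$$
the summands being pairwise inequivalent.
\end{lemma}
\begin{proof}
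A weight $\mu$ of $V(\lambda)$ satisfies $c(\mu)\le c(\lambda)$, with equality only for $\mu=\lambda$ \cite[\S13.4]{Hum}. Hence $m_k$ is the maximum of $c$ on the weights of $\w^k\g$. Moreover, the weight spaces where it is attained are exactly the spaces of highest weight vectors of $M_k$.

Fix a basis of $\g$ made of root vectors and elements of $\h$. Consider a monomial in $\w^k\g$ whose weight $\mu$ satisfies $c(\mu)=m_k$. Then $\nu=\mu+\rho$ is strictly dominant. Replace a factor of weight $\alpha$ by an unused basis vector of weight $\alpha'\neq\alpha$. By maximality $|\nu-\alpha+\alpha'|\le|\nu|$, so
\begin{equation}\label{threshold}
(\nu,\alpha)>(\nu,\alpha').
\end{equation}
If some factor had weight outside $\Dp$, some positive root would be unused, contrary to \eqref{threshold}. So the monomial corresponds to a subset $\Phi$ of $\Dp$. By \eqref{threshold}, $\Phi$ consists of the $k$ roots having the largest scalar product with $\nu$. Thus it is an ideal and is determined by $\mu$.
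\end{proof}

\subsection{Ideals of $sl_n$ as directed graphs}
By a \emph{digraph} we always mean a finite acyclic directed graph without multiple arcs. We write $d^-(v)$ and $d^+(v)$ for the numbers of arcs entering and leaving a vertex $v$, and we set
$$t(D)=\sum_vd^-(v)\,d^+(v).$$
This is the number of paths $u\to v\to w$ in $D$. Adding an arc $u\to v$ increases $t$ by $d^-(u)+d^+(v)$, which we call the \emph{cost} of the arc.

Identify a set $\Phi$ of positive roots of $sl_n$ with the digraph on $\{1,\dots,n\}$ having an arc $i\to j$ for each $\ep_i-\ep_j\in\Phi$. Then $\Phi$ is an ideal if and only if the in-neighbours of every vertex form an initial segment and its out-neighbours form a final segment. In that case $d^-$ is nondecreasing and $d^+$ is nonincreasing.

\begin{lemma}\label{paths}
If $\Phi$ is an ideal of $sl_n$ with $k$ elements, then $c(\Phi)=k-t(\Phi)/n$.
\end{lemma}
\begin{proof}
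The Killing form is $2n$ times the trace form, so
$$2n\,c(\Phi)=\sum_v\big(d^+(v)-d^-(v)\big)^2+2\sum_{i\to j}(j-i).$$
The description of the neighbourhoods gives
$$2\sum_{i\to j}i=\sum_vd^-(v)^2+k,\qquad 2\sum_{i\to j}(n+1-j)=\sum_vd^+(v)^2+k.$$
Therefore $2\sum_{i\to j}(j-i)=2nk-\sum_v\big(d^-(v)^2+d^+(v)^2\big)$, and the claim follows.
\end{proof}

\begin{defi}
Let $t(n,k)$ be the minimum of $t(D)$ over all digraphs with $n$ vertices and $k$ arcs. A digraph attaining it is called \emph{optimal}. The \emph{invariants} of a digraph $D$ are the three numbers $n$, $k$, $t(D)$.
\end{defi}

\subsection{Ordinal sums}\label{sums}
The \emph{ordinal sum} $D_1\oplus D_2$ is the disjoint union of $D_1$ and $D_2$ together with all arcs from $D_1$ to $D_2$. If $D_i$ has invariants $(n_i,k_i,t_i)$, the sum has invariants
$$(n_1+n_2,\ \ k_1+k_2+n_1n_2,\ \ t_1+t_2+n_1k_2+n_2k_1).$$
So the invariants of an iterated sum depend only on those of the summands, and not on their order. In particular, \emph{if an ordinal sum is optimal, then so is the sum of any subfamily of its summands}. An ordinal sum of ideals is an ideal.

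Call $D$ \emph{flat} if $t(D)=0$. The flat ideals are the abelian ones. In a flat digraph every arc goes from a vertex with $d^-=0$ to a vertex with $d^+=0$. Hence a flat digraph on $s$ vertices has at most $\lfloor s^2/4\rfloor$ arcs. Every number of arcs up to this bound is realized by a flat ideal, namely a Young diagram in the upper right $\lceil s/2\rceil\times\lfloor s/2\rfloor$ corner of the matrix. We write $E_s$ for the digraph with $s$ vertices and no arcs, and call it \emph{empty}.

If $D$ is an ordinal sum of flat digraphs with $s_i$ vertices and $f_i$ arcs, and $n=\sum s_i$, then
\begin{equation}\label{flatsum}
k=e_2(s)+\sum_if_i,\qquad t(D)=e_3(s)+\sum_if_i(n-s_i).
\end{equation}
Since $3\big(ne_2(s)-e_3(s)\big)=n^3-\sum s_i^3$, it follows that
\begin{equation}\label{flatcas}
k-\frac{t(D)}n=\frac1{3n}\Big(n^3-\sum_i\big(s_i^3-3s_if_i\big)\Big).
\end{equation}

\begin{lemma}\label{pairs}
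The map $(a,\delta)\mapsto e_2(a)-\delta$ is a bijection from the standard pairs onto $\{1,\dots,\binom n2\}$.
\end{lemma}
\begin{proof}
A partition with $a_1-a_{r-1}\le1$ is determined by $(r,a_r)$, where $2\le r\le n$ and $1\le a_r\le n/r$. Order these partitions lexicographically by $(r,a_r)$ and put the partition $(n)$ in front. The predecessor of $a$ is obtained by moving one unit from $a_r$ to $a_{r-1}$, which lowers $e_2$ by $a_{r-1}-a_r+1$. Since $e_2$ is $0$ at the first partition and $\binom n2$ at the last, the intervals $[e_2(a)-(a_{r-1}-a_r),\,e_2(a)]$ tile $\{1,\dots,\binom n2\}$.
\end{proof}

\section{The maximal eigenvalue}

\subsection{The basic exchange}
Let $D$ be a digraph. Denote by $S$ its set of sources ($d^-=0$), by $T$ its set of sinks ($d^+=0$), and by $I$ the set of the remaining, \emph{inner}, vertices. For $v\in I$ let $\sigma_v$ be the number of arcs from $S$ to $v$, and let $\tau_v$ be the number of arcs from $v$ to $T$. Set
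$$U=\{v\in I\mid\sigma_v<|S|\},\qquad V=\{v\in I\mid\tau_v<|T|\}.$$

\begin{lemma}\label{exchange}
Let $D$ be optimal with $t(D)>0$.
\begin{enumerate}
\item $D$ has no isolated vertex and contains all arcs from $S$ to $T$. Moreover $\sigma_v,\tau_v\ge1$ for every $v\in I$.
\item If $u\in U$ and $v\in V$, then $u\ne v$ and $d^+(u)=d^-(v)$. Adding an arc from $S$ to $u$ and deleting an arc from $v$ to $T$ yields an optimal digraph. So does deleting an arc from $S$ to $u$ and adding an arc from $v$ to $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $t(D)>0$, there is an arc $u\to w$ with $w$ inner, and deleting it lowers $t$. If $z$ were an isolated vertex, replacing $u\to w$ by $u\to z$ would lower $t$ by $d^+(w)$. If an arc from $S$ to $T$ were missing, it could replace $u\to w$ at no cost. Both contradict optimality.

Next we check that $D$ is transitive. Suppose that $u\to v\to w$ and that $u\to w$ is missing, and choose $w$ as late as possible in a topological order. Then every out-neighbour of $w$ is an out-neighbour of $v$, so $d^+(w)<d^+(v)$. Replacing $u\to v$ by $u\to w$ changes $t$ by $d^+(w)-d^+(v)<0$, a contradiction. Every inner vertex lies on a path from $S$ to $T$, so transitivity gives $\sigma_v,\tau_v\ge1$.

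Now let $u\in U$ and $v\in V$. By the first part, for both $\theta=1$ and $\theta=-1$ we can change $(\sigma_u,\tau_v)$ into $(\sigma_u+\theta,\tau_v-\theta)$. No cycle is created, because vertices of $S$ remain sources and vertices of $T$ remain sinks. The change in $t$ is
$$\theta\big(d^+(u)-d^-(v)\big)\quad\text{if }u\neq v,\qquad\theta\big(d^+(u)-d^-(v)\big)-1\quad\text{if }u=v.$$
It must be nonnegative for both signs. This forces $u\ne v$, and then the change is zero.
\end{proof}

\begin{prop}\label{split}
For all $n$ and $0\le k\le\binom n2$ there is an optimal digraph of the form
\begin{equation}\label{form}
E_{z_1}\oplus\dots\oplus E_{z_j}\oplus B,\qquad j\ge0,\quad B\text{ flat}.
\end{equation}
\end{prop}
\begin{proof}
We use induction on $n$ and may assume $t(n,k)>0$. Among the optimal digraphs choose $D$ with $|I|$ minimal and, subject to this, with $\sum_{v\in I}\sigma_v$ maximal.

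Suppose that both $U$ and $V$ are nonempty, and apply the first move of Lemma \ref{exchange}(2). The inner vertices of the new optimal digraph lie in $I$, so by minimality they fill $I$. It has no isolated vertices, so its set of sources is again $S$. But $\sum\sigma_v$ has increased, a contradiction.

Hence $U$ or $V$ is empty. By Lemma \ref{exchange}(1), $D=E_{|S|}\oplus D'$ or $D=D'\oplus E_{|T|}$. The summand $D'$ is optimal and has fewer vertices. We conclude by the induction hypothesis and \S\ref{sums}.
\end{proof}

\subsection{The final step}
Let $B$ be flat with $s$ vertices and $f\ge1$ arcs. Let $y$ be the least positive integer with $y(s-y)\ge f$, and set $x=s-y$ and $\eta=xy-f$. Since $(x+1)(y-1)<f$, we have
\begin{equation}\label{shape}
x\ge y\ge 1,\qquad 0\le\eta\le x-y.
\end{equation}
We call $(x,y,\eta)$ the \emph{shape} of $B$.

\begin{lemma}\label{sizes}
Suppose that the digraph \eqref{form} is optimal, with $n$ vertices and $k\ge1$ arcs. Let $(a,\delta)$ be the standard pair of $(n,k)$.
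\begin{enumerate}
\item If $B$ is empty, then $\delta=0$ and the sizes of the summands are the parts of $a$.
\item If $B$ has shape $(x,y,\eta)$, then $\eta=\delta$ and $z_1,\dots,z_j,x,y$ are the parts of $a$. If moreover $\delta>0$, then $(x,y)=(a_{r-1},a_r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $B$ is empty or $\eta=0$, the digraph has the invariants of a sum of at least two empty digraphs. We may then regroup the two smallest of these into a new $B$. So it suffices to treat the case where $B$ has shape $(x,y,\eta)$ and
\begin{equation}\label{dagger}
\eta>0\quad\text{or}\quad z_i\ge x\text{ for all }i.
\end{equation}
We show that every $z=z_i$ equals $x$ or $x+1$. By \eqref{flatsum} and \eqref{shape}, the parts $z_1,\dots,z_j,x,y$ and the integer $\eta$ then form a standard pair for $(n,k)$, and Lemma \ref{pairs} finishes the proof.

Let $s=x+y$ and $f=xy-\eta$. The digraph $E_z\oplus B$ is optimal, with invariants
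$$n'=z+s,\qquad k'=zs+f,\qquad t'=zf=xyz-\eta z.$$
Since $t'>0$, we have $k'>\lfloor n'^2/4\rfloor$. In particular $k'>x(y+z)$, that is, $\eta<yz$.

Suppose $z<x$. Then $\eta>0$ by \eqref{dagger}. Let $B'$ be flat with $y+z$ vertices and $yz-\eta$ arcs. Then $E_x\oplus B'$ has $k'$ arcs and $t=xyz-\eta x<t'$, a contradiction.

Suppose $z\ge x+2$, and put $f'=k'-(z-1)(s+1)=f+s-z+1$. Then $f'>0$ because $k'>\lfloor n'^2/4\rfloor$, and $f'\le(x+1)y$. So there is a flat $B'$ with $s+1$ vertices and $f'$ arcs. The digraph $E_{z-1}\oplus B'$ has $k'$ arcs, and
\begin{align*}
t(E_{z-1}\oplus B')-t'&=(z-1)(s-z+1)-f\\
&=\eta-(z-1-x)(z-1-y)\le\eta-(x-y+1)<0.
\end{align*}
This is again a contradiction.
\end{proof}

\begin{theorem}\label{digraphs}
Let $(a,\delta)$ be the standard pair of $(n,k)$. Then
\begin{equation}\label{tnk}
t(n,k)=e_3(a)-\delta\,(n-a_{r-1}-a_r),
\end{equation}
and this minimum is attained by an ideal.
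\end{theorem}
\begin{proof}
Take an optimal digraph of the form \eqref{form}. Lemma \ref{sizes} and \eqref{flatsum} give \eqref{tnk}. Replacing $B$ by a flat ideal with the same invariants, we obtain an optimal ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{reduction} and \ref{paths} and Theorem \ref{digraphs} give
\begin{equation}\label{mt}
m_k=k-t(n,k)/n.
\end{equation}
Substitute $k=e_2(a)-\delta$ and \eqref{tnk}, and use $3\big(ne_2(a)-e_3(a)\big)=n^3-\sum a_i^3$.
\end{proof}

\section{The maximal eigenspace}
By Lemma \ref{reduction} and \eqref{mt}, the irreducible summands of $M_k$ correspond to the optimal ideals with $k$ elements. We now classify these ideals.

The simple roots belonging to an ideal $\Phi$, that is, its arcs $i\to i+1$, cut $\{1,\dots,n\}$ into intervals. We call the ideals induced on these intervals the \emph{components} of $\Phi$. The ideal $\Phi$ is the ordinal sum of its components. An ideal containing no simple root is called \emph{indecomposable}; this is the same as not being a nontrivial ordinal sum.

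\subsection{Sums of flat digraphs}
Call a flat digraph with $s$ vertices and $f$ arcs \emph{active} if $0<f<\lfloor s^2/4\rfloor$, and \emph{full} if $f=\lfloor s^2/4\rfloor>0$. A full digraph is the sum of $E_{\lceil s/2\rceil}$ and $E_{\lfloor s/2\rfloor}$. So an indecomposable flat ideal is empty or active.

\begin{prop}\label{list}
Let $D$ be an ordinal sum of empty and active digraphs, with $n$ vertices and $k\ge1$ arcs. Let $(a,\delta)$ be the standard pair of $(n,k)$. Then $D$ is optimal if and only if one of the following holds.
\begin{enumerate}
\item[(i)] No summand is active, $\delta=0$, and the sizes of the summands are $a_1,\dots,a_r$.
\item[(ii)] Exactly one summand is active. Its size is $a_i+a_r$ for some $i<r$, where $a_i=a_{r-1}$ if $\delta>0$. The other sizes are the remaining parts of $a$.
\item[(iii)] $a_r=1$, the sizes are $a_1,\dots,a_{r-2},a_{r-1}+1$, and every active summand has size $a_{r-1}+1$.
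\end{enumerate}
\end{prop}
\begin{proof}
In each case \eqref{flatsum} gives the value \eqref{tnk}, so the conditions are sufficient.

Conversely, let $D$ be optimal. If at most one summand is active, Lemma \ref{sizes} gives (i) or (ii). For (ii), note that an active summand of shape $(x,y,0)$ has $x-y\ge2$, which forces $y=a_r$. Before going on we record a consequence of this case:
\begin{equation}\label{star}
\begin{gathered}
\text{if $B$ is flat with $p+q$ vertices and $f$ arcs, and $1\le f\le pq-2$,}\\
\text{then $E_p\oplus E_q\oplus B$ is not optimal.}
\end{gathered}
\end{equation}
Indeed, suppose it is optimal, with standard pair $(a',\delta')$. By (ii), the parts of $a'$ are $p,q,a'_i,a'_4$, and $a'_i+a'_4=p+q$. If $\delta'>0$, then $a'_4\le a'_i\le\min(p,q)$, so all parts are equal, contrary to \eqref{standard}. If $\delta'=0$, then $pq-f=(a'_i-p)(a'_i-q)\le1$, contrary to the hypothesis. This proves \eqref{star}.

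Now let $D$ have at least two active summands. An arc can be transferred between any two of them in either direction. By \eqref{flatsum} and optimality they all have the same size $s\ge3$, and transfers among them preserve optimality.

Pick two of them, and transfer arcs from the second to the first until the first is full or the second is empty. If the second is not empty at the end, it has at most $\lfloor s^2/4\rfloor-2$ arcs and the first is full. This contradicts \eqref{star}. So the second summand becomes $E_s$.

Apply Lemma \ref{sizes} to the sum of these two summands. If the first now has shape $(x,y,\eta)$, we get $s\le x+1$, hence $y=1$. Suppose that the first summand is full. Then $s=3$, and there can be no further active summand. Indeed such a summand would have shape $(2,1,1)$, and its sum with $E_2\oplus E_1$ would contradict Lemma \ref{sizes}(2).

So the first summand stays active as long as another active summand remains, and we can repeat the transfer. In the end all the arcs of the active summands lie in a single summand, of shape $(s-1,1,\eta)$, and at least one summand is $E_s$. By Lemma \ref{sizes}, the parts of $a$ are $s-1$, $1$ and the sizes of the other summands. As $s$ is among them, $a_r=1$ and $a_{r-1}=s-1$. This is (iii).
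\end{proof}

\subsection{The decomposition of $M_k$}
One further kind of component occurs.

\begin{defi}
An ideal is \emph{of type $(p,q,p)$} if its vertices split into three consecutive intervals of sizes $p,q,p$ with the following properties:
\begin{itemize}
\item no arc joins two vertices of the same interval;
\item all arcs from the first interval to the third are present;
\item each vertex of the middle interval is joined to the whole first interval or to the whole third interval.
\end{itemize}
\end{defi}

Such an ideal has $p(p+q)+f$ arcs, where $f$ is the sum of $\min(d^-(v),d^+(v))$ over the middle interval, and it has $t=pf$. So it has the invariants of $E_p\oplus B$, with $B$ flat on $p+q$ vertices and having $f$ arcs. We call $E_p\oplus B$ its \emph{flattening}.

\begin{prop}\label{height}
An optimal indecomposable ideal is either flat or of type $(p,q,p)$ with $1\le f\le pq-2$.
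\end{prop}
The proof is given in Section \ref{technical}. In the second case the summand $B$ of the flattening is active.

\begin{theorem}\label{space}
Let $\g=sl_n$ and $1\le k\le\binom n2$. Then $M_k=\bigoplus_\Phi V(\langle\Phi\rangle)$, where $\Phi$ runs over the ideals with $k$ elements satisfying the following two conditions.
\begin{enumerate}
\item Every component of $\Phi$ is abelian or of type $(p,q,p)$ with $1\le f\le pq-2$.
\item After the nonabelian components are replaced by their flattenings, the resulting ordinal sum satisfies (i), (ii) or (iii) of Proposition \ref{list}.
\end{enumerate}
\end{theorem}
\begin{proof}
The components of an optimal ideal are optimal, so the first condition is necessary by Proposition \ref{height}. Flattening preserves the invariants. Hence, given the first condition, the second is equivalent to optimality by Proposition \ref{list}.
\end{proof}

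\begin{rem}
Suppose that all parts of $a$ differ by at most one, so that $k=e_2(a)$. Then no active summand can occur. The ideals in Theorem \ref{space} are the nilradicals of the standard parabolic subalgebras whose block sizes are a permutation of $a$.

Nonabelian components do occur for other $k$. For $n=10$ and $k=30$ the standard pair is $((4,4,2),2)$. Take the nilradical with blocks $4,2,4$ and delete its two simple roots. The result is an optimal indecomposable ideal of type $(4,2,4)$, with $t=24$.
\end{rem}

\section{Applications}
Schur's theorem says that more than $\lfloor n^2/4\rfloor$ linearly independent traceless $n\times n$ matrices cannot commute. We can say exactly how far from commuting they must be. Endow $sl_n$ with the Hermitian product $\mathrm{tr}(AB^*)$.

\begin{cor}
Let $1\le k\le\binom n2$, and let $(a,\delta)$ be the standard pair of $(n,k)$. If $A_1,\dots,A_k\in sl_n$ are orthonormal, then
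$$\sum_{i<j}\|[A_i,A_j]\|^2\ \ge\ e_3(a)-\delta\,(n-a_{r-1}-a_r).$$
The bound is attained for every $k$, and equality holds if and only if $A_1\w\dots\w A_k\in M_k$.
\end{cor}
\begin{proof}
Set $\omega=A_1\w\dots\w A_k$. In our normalization, Kostant's formula for decomposable vectors \cite{K65} reads
$$\langle\Cas\,\omega,\omega\rangle=k-\frac1n\sum_{i<j}\|[A_i,A_j]\|^2.$$
Since $\Cas$ is self-adjoint, the left-hand side is at most $m_k$, with equality exactly when $\omega\in M_k$. Now use \eqref{mt} and \eqref{tnk}. The matrix units of an optimal ideal give equality.
\end{proof}

Our second application concerns the model in which an $n\times n$ matrix $\Psi$ of fermionic creation operators acts on $\w gl_n$, with supercharge $Q=\mathrm{tr}\,\Psi^3$ \cite{Tr,Ch}. Its Hamiltonian is
$$QQ^*+Q^*Q=3n(n^2-1)-9n\,\Cas$$
(see \cite{Ch} and \cite[\S2.2]{Ti}). We have $\w^kgl_n=\w^ksl_n\oplus\w^{k-1}sl_n$, and $m_{k-1}\le m_k$ for $k\le\binom n2$. So Theorem \ref{main} gives the bottom of the spectrum at each fermion number.

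\begin{cor}
For $1\le k\le\binom n2$, the lowest eigenvalue of $QQ^*+Q^*Q$ on $\w^kgl_n$ is
$$3\sum_{i=1}^r(a_i^3-a_i)+9\,\delta\,(a_{r-1}+a_r).$$
\end{cor}

\section{The limit shape for classical Lie algebras}
In this section we prove Theorem \ref{limit}. All implied constants are absolute.

We first examine $F$. Fix $r$ and let $\beta$ run from $0$ to $\frac1r$. The argument of $F$ in \eqref{F} has derivative $\gamma-\beta$ and increases from $\frac{r-2}{2(r-1)}$ to $\frac{r-1}{2r}$. The value has derivative $\gamma^2-\beta^2$, and consecutive pieces match at their endpoints. So $F$ is well defined and continuous, with $F'=\beta+\gamma\in[0,1]$ on each piece. In particular $F$ is $1$-Lipschitz.

\subsection{The algebra $sl_N$}
We may assume $k\ge1$. Let $(a,\delta)$ be the standard pair of $(N,k)$, and put $\beta=a_r/N$. Then $|a_i-\gamma N|<1$ for $i<r$. Since $r\le N$, $(r-1)\gamma\le1$ and $\delta\le N$, formula \eqref{formula} gives
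\begin{align*}
k&=\tfrac12N^2\big(1-(r-1)\gamma^2-\beta^2\big)+O(N),\\
m_k&=\tfrac13N^2\big(1-(r-1)\gamma^3-\beta^3\big)+O(N).
\end{align*}
As $F$ is Lipschitz, we obtain
\begin{equation}\label{slN}
m_k(sl_N)=N^2F(k/N^2)+O(N),
\end{equation}
which is equivalent to the assertion for $sl_N$.

\subsection{The algebras $so_N$ and $sp_N$}
Realize $\g$ by means of an antidiagonal bilinear form. Put $\ell=\lfloor N/2\rfloor$, and let $\kappa=-1$ for $so_N$ and $\kappa=1$ for $sp_N$.

Consider the pairs $i<j$ with $i+j\neq N+1$, and the involution $(i,j)\mapsto(N+1-j,N+1-i)$. Its orbits correspond bijectively to the positive roots of $\g$ other than the roots $2\ep_i$ of $sp_N$. A set $\Phi$ of such roots thus corresponds to a symmetric set $\widetilde\Phi$ of $2|\Phi|$ positive roots of $sl_N$.

Write $\langle\Phi\rangle=(\mu_1,\dots,\mu_\ell)$. Then $\langle\widetilde\Phi\rangle=(\mu_1,\dots,\mu_\ell,-\mu_\ell,\dots,-\mu_1)$, with a zero inserted in the middle if $N$ is odd. Therefore
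\begin{align*}
c(\Phi)&=\frac1{2(N+2\kappa)}\sum_{i=1}^\ell\mu_i(\mu_i+N+1-2i+\kappa),\\
c(\widetilde\Phi)&=\frac1N\sum_{i=1}^\ell\mu_i(\mu_i+N+1-2i).
\end{align*}
Since $\mu_i=O(N)$, we get
\begin{equation}\label{fold}
c(\Phi)=\tfrac12c(\widetilde\Phi)+O(N).
\end{equation}
For the same reason, in $\g$ as well as in $sl_N$, adding or deleting one root changes $c$ by $O(1)$.

Set $\xi=k/\dim\g$, and recall that $\dim\g=\frac12N^2+O(N)$. Take a maximizing set as in Lemma \ref{reduction} and discard the roots $2\ep_i$, if there are any. Then \eqref{fold} and \eqref{slN} give
$$m_k\le\tfrac12N^2F(\xi)+O(N).$$

For the opposite inequality we need a nearly optimal ideal of $sl_N$ which is symmetric. Let $r,\beta,\gamma$ be parameters of $\xi$ as in \eqref{F}. Since $1-2\xi\ge\ell/\dim\g$, we have $r=O(N)$. Put $p=\lfloor(r-1)/2\rfloor$. Choose integers $z_1,\dots,z_p\in\{\lfloor\gamma N\rfloor,\lceil\gamma N\rceil\}$ with sum $\lfloor p\gamma N\rfloor$, and let $s=N-2\lfloor p\gamma N\rfloor$. Consider the ideal
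$$E_{z_1}\oplus\dots\oplus E_{z_p}\oplus B\oplus E_{z_p}\oplus\dots\oplus E_{z_1},$$
where $B$ is the flat ideal on $s$ vertices chosen as follows.

If $r$ is odd, then $s=\beta N+O(1)$, and we take $B=E_s$. If $r$ is even, then $0\le s-(\beta+\gamma)N<2$. In this case we put $u=\lfloor\sqrt{\beta\gamma}\,N\rfloor\le s/2$, and let $B$ consist of all arcs from the first $u$ vertices to the last $u$. Then
$$s^2-2u^2=(\beta^2+\gamma^2)N^2+O(N),\qquad s^3-3su^2=(\beta^3+\gamma^3)N^3+O(N^2).$$

In both cases, by \eqref{flatsum}, \eqref{flatcas} and Lemma \ref{paths}, the ideal has $\xi N^2+O(N)$ arcs and $c=N^2F(\xi)+O(N)$. It is symmetric. After deleting its arcs with $i+j=N+1$, it has the form $\widetilde\Phi$ with $|\Phi|=k+O(N)$. Adjusting $\Phi$ by $O(N)$ roots and using \eqref{fold} and Lemma \ref{reduction}, we obtain
$$m_k\ge\tfrac12N^2F(\xi)+O(N).$$
This completes the proof of Theorem \ref{limit}.\qed

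\section{Proof of Proposition \ref{height}}\label{technical}
Let $D$ be an optimal indecomposable ideal on $\{1,\dots,n\}$ with $t(D)>0$. We use the notation of \S3.1.

The sets $S$, $I$, $T$ are consecutive intervals. Since $D$ is not an ordinal sum, Lemma \ref{exchange}(1) shows that $U$ and $V$ are both nonempty. As $D$ is an ideal, $U$ is an initial segment of $I$ and $V$ is a final segment of $I$. By Lemma \ref{exchange}(2) they are disjoint, and there is a number $C$ such that
\begin{equation}\label{C}
d^+(u)=C=d^-(v)\qquad\text{for all }u\in U,\ v\in V.
\end{equation}
A vertex of $U$ is not in $V$, so it is joined to all of $T$. Hence $C\ge|T|$. The first inner vertex lies in $U$ and has the largest out-degree in $I$. So $C=|T|$ exactly when there is no arc inside $I$.

If there is no arc inside $I$, then \eqref{C} also gives $C=|S|$. In that case $D$ is of type $(p,q,p)$ with $p=C$ and $q=|I|$. We have $f\ge1$ because $t(D)>0$, and $f\le pq-2$ because $U$ and $V$ are disjoint and nonempty.

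It remains to exclude $C>|T|$. Choose a counterexample $D$ with $n$ minimal and, subject to this, with as few arcs ending outside $T$ as possible. Let $u$ be the first vertex of $U$ and $v$ the first vertex of $V$. Let $D_0$ be obtained from $D$ by deleting the arc from the vertex $d^-(u)$ to $u$. Let $D_1$ be obtained from $D_0$ by adding the arc from $v$ to the vertex $n-d^+(v)$.

The deleted arc starts in $S$ and the added arc ends in $T$. The vertex $u-1$ is a source, and the vertex $v-1$ is joined to all of $T$. Hence $D_1$ is an ideal. It is optimal by Lemma \ref{exchange}(2), and its set of sinks is still $T$. Moreover $t(D_0)=t(D)-C$, so the optimality of $D$ implies:
\begin{equation}\label{cost}
\text{every arc $i\to j$ with $i<j$ missing from $D_0$ costs at least $C$.}
\end{equation}

\medskip\noindent\emph{Case 1: $D_1$ is indecomposable.}
It has fewer arcs ending outside $T$ than $D$, so its constant in \eqref{C} equals $|T|$. Its set $V$ is a nonempty subset of that of $D$, and the in-degrees of these vertices have not changed. Hence $C=|T|$, a contradiction.

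\medskip
In the remaining cases $D_1$ contains a simple root, which can only be the added arc. Then $v$ is the last vertex of $I$, and
$$D_1=D'\oplus E_{|T|},$$
where $D'$ is an optimal indecomposable ideal on $\{1,\dots,v\}$. It is not empty, since $d^-(v)=C>0$.

\medskip\noindent\emph{Case 2: $D'$ is flat.}
Let $i$ be the last vertex with positive out-degree in $D'$. Then $i$ is a source, and $i+1$ has out-degree at most $|T|$ in $D_0$. The arc $i\to i+1$ is missing, because $D'$ is indecomposable. Its cost is at most $|T|<C$, contradicting \eqref{cost}.

\medskip\noindent\emph{Case 3: $t(D')>0$.}
By the minimality of $n$ and the first part of the proof, $D'$ is of type $(p,q,p)$ with $1\le f\le pq-2$. Its three intervals consist of its sources, its inner vertices and its sinks. Its last vertex $v$ has in-degree $p+q$, so $C=p+q$.

Let $w=p+1$ be the first inner vertex of $D'$. It has out-degree $p$ in $D'$, hence $p+|T|$ in $D_0$. The arc $p\to w$ is missing and starts at a source, so \eqref{cost} gives $p+|T|\ge C$.

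On the other hand, all vertices before $u$ are sources, so $u\le w$. Since out-degrees are nonincreasing, $C=d^+(u)\ge p+|T|$. We conclude that $|T|=q$.

Flattening $D'$, we see that the optimal digraph $D_1$ has the invariants of $E_p\oplus E_q\oplus B$, where $B$ is flat with $p+q$ vertices and $f$ arcs. This contradicts \eqref{star}.\qed

\end{document}
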